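\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mk}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[Greedy Riesz sequences on spheres]
{Greedy Riesz Sequences on Spheres:\\
A Discrete Maximum Principle and Optimal Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
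We prove that greedy Riesz $s$-energy sequences on $\Sd$, $d\ge2$, are
quasi-uniform for every $s>d-2$. The covering radius of the first $N$ points is
$O(N^{-1/d})$, and this holds on every compact subset of the sphere. On
$\mathbb S^2$ the result covers all $s>0$, including the Coulomb and critical
exponents. The main tool is a discrete maximum principle: the potential
truncated at distance $R$ nowhere exceeds the minimum of the untruncated
potential by more than $CR^{-s}$. We prove it using the record values of a
random walk, and show that its range of exponents is sharp. For $d-2<s\le d$ we
also obtain second-order polarization bounds at every step, and cap discrepancy
bounds. The discrepancy is $O(N^{-1/d})$ for $s<d-1$ and $O(N^{-1/d}\log N)$
for Leja--G\'orski points.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background and the covering problem}

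Let $d\ge2$ and $s>0$, and let $A$ be an infinite compact subset of the unit
sphere $\Sd\subset\R^{d+1}$. A sequence $(a_j)_{j\ge1}$ in $A$ is a
\emph{greedy $s$-energy sequence} if each point minimizes the potential of its
predecessors:
\begin{equation}\label{eq:greedy}
 U_N(x):=\sum_{j=1}^N|x-a_j|^{-s},\qquad
 U_N(a_{N+1})=\Lambda_N:=\min_{A}U_N\qquad(N\ge0).
\end{equation}
Here $U_0=0$, so $a_1$ is arbitrary, and ties may be broken in any way. The
points are distinct. The number $\Lambda_N$ is called the polarization of
$a_1,\dots,a_N$. Leja~\cite{Leja} studied this construction for the
logarithmic kernel in the plane, and G\'orski~\cite{Gorski} for the Newtonian
kernel, which corresponds to $s=d-1$. L\'opez Garc\'ia and Saff~\cite{LS}
developed the first-order theory for Riesz kernels.

The local quality of the first $N$ points is measured by their separation and
covering radius,
\[
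 \delta_N:=\min_{1\le i<j\le N}|a_i-a_j|,\qquad
 \rho_N:=\max_{y\in A}\min_{j\le N}|y-a_j|.
\]
When $A=\Sd$, comparison of areas gives $\delta_N\lesssim N^{-1/d}\lesssim\rho_N$.
The sequence is \emph{quasi-uniform} if both inequalities can be reversed.

Separation is decided at the moment a point is inserted, when
\eqref{eq:greedy} is available. It is known to be of optimal order on $\Sd$ for
$d-2\le s<d$ \cite{BKMS,HRSV} and for $s>d$. Covering is harder when $s\le d$.
The kernel then has long range, and an excess of points around a hole can keep
the potential inside the hole above $\Lambda_N$. Excluding this calls for an
upper bound on $U_N$. In an energy minimizer each point is optimally placed
against all the others, which bounds the potential that it feels. For a greedy
point, \eqref{eq:greedy} gives no direct control of the contribution of its
successors. We supply the missing upper bound and solve the covering problem
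for all $s>d-2$.

\subsection{Quasi-uniformity, polarization, and discrepancy}

Let $\sigma$ be normalized surface measure and
$B(x,r):=\{z\in\Sd:|z-x|\le r\}$. Distances are Euclidean unless called
geodesic. Constants, including those implicit in $\lesssim$, $\asymp$ and
$O(\cdot)$, depend only on $d$ and $s$ unless stated otherwise.

\begin{theorem}\label{thm:quasi}
Let $s>d-2$. Every greedy $s$-energy sequence on an infinite compact set
$A\subset\Sd$ satisfies
\begin{equation}\label{eq:covering}
 \rho_N\le CN^{-1/d}\qquad(N\ge1).
\end{equation}
If $A=\Sd$, then also
\begin{equation}\label{eq:separation}
 \delta_N\ge cN^{-1/d}\qquad(N\ge2),
\end{equation}
so the sequence is quasi-uniform.
\end{theorem}

The new cases are \eqref{eq:covering} for $d-2<s\le d$ and
\eqref{eq:separation} for $s=d$. We prove the other cases too, since the
arguments are short.

For the next result, put
\[
 W_s:=\int_{\Sd}|z-a|^{-s}\dd\sigma(z)\quad(s<d),\qquad
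 \gamma_d:=\frac{\Gamma((d+1)/2)}{\sqrt\pi\,\Gamma(d/2)},
\]
where $a\in\Sd$ is arbitrary, and define the cap discrepancy
\[
 \mathcal D_N:=\sup_{E\text{ a cap}}
 \Bigl|\frac{\#\{j\le N:a_j\in E\}}{N}-\sigma(E)\Bigr|.
\]

\begin{theorem}\label{thm:distribution}
Let $d-2<s\le d$. For every greedy $s$-energy sequence on $\Sd$ and every
$N\ge2$, the following hold.
\begin{enumerate}
\item If $s<d$, then $W_sN-\Lambda_N\asymp N^{s/d}$. If $s=d$, then
$\Lambda_N=\frac{\gamma_d}{d}N\log N+O(N)$.
\item The discrepancy satisfies
\[
 \mathcal D_N\lesssim
 \begin{cases}
  N^{-1/d},& d-2<s<d-1,\\
  N^{-1/d}\log N,& s=d-1,\\
  N^{s/d-1},& d-1<s<d,\\
  1/\log N,& s=d.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{The discrete maximum principle}

Both theorems rest on one pointwise estimate. Write $K(x,a):=|x-a|^{-s}$, and
define the truncated kernel and potential by
\[
 K_R(x,a):=\max(R,|x-a|)^{-s},\qquad U_N^R(x):=\sum_{j=1}^NK_R(x,a_j).
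\]

\begin{theorem}\label{thm:max}
Let $s>d-2$. There is a constant $C_1=C_1(d,s)$ such that every greedy
$s$-energy sequence on an infinite compact set $A\subset\Sd$ satisfies
\begin{equation}\label{eq:max}
 U_N^R(y)\le\Lambda_N+C_1R^{-s}\qquad(y\in\Sd,\ 0<R\le2,\ N\ge1).
\end{equation}
\end{theorem}

The error is the potential of a bounded number of charges at distance $R$,
however large $N$ is. In particular,
$0\le U_N(y)-\Lambda_N\le C_1\max_{j\le N}|y-a_j|^{-s}$ for $y\in A$.
Theorem~\ref{thm:max} is false for $0<s\le d-2$
(Proposition~\ref{prop:sharp}). We do not decide whether greedy sequences on
the whole sphere are quasi-uniform in that range, or for the logarithmic
kernel.

\subsection{Proof strategy and organization of the paper}

Cut the indices $1,\dots,N$ into consecutive blocks, and evaluate the potential
of each block at the first point of the next block. By \eqref{eq:greedy}, the
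sum of these values is at most $\Lambda_N$. We choose the cuts at random so
that, on average, nearly every $a_j$ contributes at least $K_R(y,a_j)$.

To do this, divide the sphere into cells, with a bounded number in each dyadic
shell around $y$, and mark the last point inserted in each cell. Run an almost
isotropic random walk on the marks, starting from $y$, and cut at the record
indices it meets. The kernel is strictly subharmonic away from its pole when
$s>d-2$, and this pays for the discretization. Only the marked points are left
out, and their contributions form a geometric series.

Section~\ref{sec:walk} gives the block inequality and constructs the walk.
Section~\ref{sec:max} proves Theorem~\ref{thm:max}.
Sections~\ref{sec:covering} and~\ref{sec:distribution} prove
Theorems~\ref{thm:quasi} and~\ref{thm:distribution}, and
Section~\ref{sec:sharp} treats sharpness.

\subsection{Relation to previous work}

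Hardin, Reznikov, Saff and Volberg~\cite[Theorem~2.4]{HRSV} proved optimal
separation of greedy points on smooth closed hypersurfaces for $d-1\le s<d$.
Bilyk, Kryvonos, Matzke and Saff~\cite{BKMS} proved it on $\Sd$ for
$d-2\le s<d$ and used it to bound polarization and energy; see also
\cite{BMMS}. The bound $W_sN-\Lambda_N\gtrsim N^{s/d}$ belongs to that line of
work. The new parts of Theorem~\ref{thm:distribution}(i) are the reverse bound
at every $N$ and the critical case.

For $s>d$, the arguments of Kuijlaars and Saff~\cite{KS} and of Hardin, Saff
and Whitehouse~\cite{HSW} for energy minimizers adapt directly to greedy
points. At $s=d$ the averaging argument of \cite{KS} gives only
$\delta_N\gtrsim(N\log N)^{-1/d}$. The scarcity of covering results for
$s\le d$, even for minimizers, is pointed out in \cite[Section~2]{HSW}. We know
of no earlier proof of \eqref{eq:covering} for greedy sequences on $\Sd$ with
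$d\ge2$ and $s\le d$.

Rates of equidistribution for Leja--G\'orski points were studied by
G\"otz~\cite{GotzLeja} and, through energy estimates, by
Pritsker~\cite{Pritsker}. At $s=d-1$, Theorem~\ref{thm:distribution}(ii) gives
for these points the rate $N^{-1/d}\log N$ that G\"otz~\cite{Gotz} proved for
energy minimizers. Discrepancy bounds for minimizers at other exponents are in
\cite{DG,MM}.

Two ingredients of the proof are borrowed. Cutting a Leja sequence into blocks
and optimizing the cuts is the idea of Andrievskii and Nazarov~\cite{AN}, who
used it to bound Lebesgue constants on the real line. Their choice of cuts uses
the order of the line, and the random walk replaces it here. The identity in
Lemma~\ref{lem:mobius} is the classical formula for sweeping a point charge
onto a sphere; see \cite{BDS,Landkof} for this technique.

\section{Block sums and a random walk on marked cells}\label{sec:walk}

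\subsection{The block inequality}

Let $a_1,\dots,a_N$ be distinct points. For a nonempty set
$I\subset\{1,\dots,N\}$ and $1\le j<\max I$, let $I(j)$ be the least element of
$I$ greater than $j$. Set
\[
 \Sigma(I):=\sum_{1\le j<\max I}K(a_{I(j)},a_j),\qquad \Sigma(\varnothing):=0.
\]

\begin{lemma}\label{lem:block}
For a greedy sequence, $\Sigma(I)\le\Lambda_N$ for every
$I\subset\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
If $1\le n\le i$, then $U_{n-1}(a_i)\ge\Lambda_{n-1}$, and hence
\[
 \Lambda_{i-1}=U_{i-1}(a_i)\ge\Lambda_{n-1}+\sum_{n\le j<i}K(a_i,a_j).
\]
Write $I=\{i_1<\dots<i_m\}$ and $i_0=1$. Adding these inequalities for
$(n,i)=(i_{l-1},i_l)$, $1\le l\le m$, gives
$\Sigma(I)\le\Lambda_{i_m-1}\le\Lambda_N$.
\end{proof}

\subsection{Cells and transition probabilities}\label{sec:cells}

Fix $y\in\Sd$, $0<R\le2$, and parameters $0<\eta\le1/4$ and
$0<\kappa\le1/200$. Put
\[
 w(z):=\max(R,|z-y|),\qquad r(z):=\eta w(z).
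\]
The function $r$ is $\eta$-Lipschitz, and $\eta R\le r\le1/2$.

Choose a maximal family of pairwise disjoint balls $B(z_k,\kappa r(z_k))$. It
is finite. By maximality, every $z\in\Sd$ satisfies
$|z-z_k|\le\kappa(r(z)+r(z_k))$ for some $k$, and then
$|z-z_k|\le3\kappa r(z_k)$. We can therefore partition $\Sd$ into Borel
\emph{cells} $Q_k$ with
\begin{equation}\label{eq:cells}
 B(z_k,\kappa r(z_k))\subset Q_k\subset B(z_k,3\kappa r(z_k)).
\end{equation}
By the Lipschitz bound for $r$, every cell $Q$ that meets $B(b,r(b))$ satisfies
\begin{equation}\label{eq:cell-size}
 \operatorname{diam}Q\le9\kappa r(b),\qquad
 \sigma(Q)\ge c_d\bigl(\kappa r(b)\bigr)^d.
\end{equation}
Choose one point in each cell and call it the \emph{mark} of the cell. Let
$\mk(z)$ be the mark of the cell containing $z$.

\begin{lemma}\label{lem:walk}
Let $p>d-2$. There are $\kappa\in(0,1/200]$, $M\ge4$ and $c_0\in(0,1)$,
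depending only on $d$ and $p$, with the following property. For all $y,R,\eta$
as above, every choice of marks, and every $b\in\Sd$, there is a random mark
$b'$ such that
\begin{enumerate}
\item $|b'-b|\le2r(b)$;
\item $\PP(b'=\mk(z))\ge c_0$ for every $z\in B(b,r(b)/2)$;
\item $\E|b'-a|^{-p}\ge|b-a|^{-p}$ for every $a\in\Sd$ with $|b-a|\ge Mr(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants depend only on $d$ and $p$.

\emph{Step 1: Removing the drift.}
Write $r=r(b)$, let $P$ be the orthogonal projection onto $b^\perp$, and let
$Z_0$ be uniform on $B(b,r)$. By symmetry, $\E PZ_0=0$ and
$\E[PZ_0\otimes PZ_0]=\beta r^2\mathrm{Id}$ on $b^\perp$, where $\beta\asymp1$.

For $\xi\in b^\perp$ with $|\xi|\le1/2$, let $Z$ have density
$1+\xi\cdot z/r$ with respect to the law of $Z_0$. This is a probability
density with values in $[1/2,3/2]$. Set $b':=\mk(Z)$ and $h:=Pb'$. Since
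$|\mk(z)-z|\le9\kappa r$ on $B(b,r)$, we have
\[
 \E h=e+r(\beta\,\mathrm{Id}+T)\xi,\qquad |e|\le9\kappa r,\quad\|T\|\le9\kappa,
\]
where the vector $e$ and the linear map $T$ do not depend on $\xi$. For small
$\kappa$ there is thus a choice of $\xi$, with $|\xi|\lesssim\kappa$, for which
\begin{equation}\label{eq:moments}
 \E h=0,\qquad \E[h\otimes h]=\beta r^2\mathrm{Id}+O(\kappa r^2).
\end{equation}
Property (i) is clear. The cell of a point of $B(b,r/2)$ lies in $B(b,r)$, so
\eqref{eq:cell-size} gives (ii) with $c_0\asymp\kappa^d$.

\smallskip
\emph{Step 2: Strict subharmonicity.}
Put $u:=|b-a|$. The spherical Laplacian of a function $\psi(t)$ of
$t=z\cdot a$ is $(1-t^2)\psi''-d\,t\,\psi'$. For $\psi(t)=(2-2t)^{-p/2}$, its
value at $z=b$ is
\begin{equation}\label{eq:laplacian}
 p\,u^{-p-2}\Bigl[(p+2-d)\Bigl(1-\frac{u^2}4\Bigr)+\frac{d\,u^2}4\Bigr]
 \ge c\,u^{-p-2}.
\end{equation}
Use the chart $\Phi(v)=\sqrt{1-|v|^2}\,b+v$, $v\in b^\perp$, and put
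$G(v):=|\Phi(v)-a|^{-p}$. Then $b'=\Phi(h)$, and the trace of $D^2G(0)$ is the
left side of \eqref{eq:laplacian}. If $u\ge4r$, then
$|D^kG|\lesssim u^{-p-k}$ on the segment $[0,h]$ for $k\le3$. Taylor's formula
and \eqref{eq:moments} give
\[
 \E G(h)-G(0)\ge\bigl(c-C\kappa-Cr/u\bigr)\,r^2u^{-p-2}.
\]
This proves (iii) for small $\kappa$ and large $M$.
\end{proof}

\section{Record values and proof of the maximum principle}\label{sec:max}

The next statement concerns arbitrary points. It does not use
\eqref{eq:greedy}.

\begin{proposition}\label{prop:cuts}
Let $s>d-2$. For any distinct $a_1,\dots,a_N\in\Sd$, any $y\in\Sd$ and any
$0<R\le2$, there is $I\subset\{1,\dots,N\}$ such that
\[
 \Sigma(I)\ge\sum_{j=1}^NK_R(y,a_j)-C_1R^{-s}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Parameters and marks.}
Put $p:=(s+d-2)/2$, so that $d-2<p<s$. Take $\kappa,M,c_0$ from
Lemma~\ref{lem:walk}, and set $k:=\lceil8\pi M\rceil+1$. These numbers do not
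depend on $\eta$. Now fix $0<\eta\le1/(4M)$ so small that
\begin{equation}\label{eq:eta}
 \theta:=\frac sp\,\eta^{s-p}\quad\text{satisfies}\quad
 \theta\bigl(1+kc_0^{-k}\bigr)\le(2M)^{-s}.
\end{equation}

Form the cells of Section~\ref{sec:cells}. If a cell contains some of
$a_1,\dots,a_N$, mark the one with the largest index. Mark the other cells
arbitrarily. Let $\mathcal E$ be the set of indices of the marked $a_j$. Each
cell contributes at most one such index, and $w$ is constant up to a bounded
factor on each cell. By \eqref{eq:cells},
\begin{equation}\label{eq:exceptional}
 \sum_{j\in\mathcal E}K_R(y,a_j)=\sum_{j\in\mathcal E}w(a_j)^{-s}
 \lesssim\int_{\Sd}w^{-s-d}\dd\sigma\lesssim R^{-s}.
\end{equation}

Let $(X_n)_{n\ge0}$ be the Markov chain with $X_0=y$ and the transitions of
Lemma~\ref{lem:walk}. Its state space is finite. Give a state $b$ the label
$\lambda(b):=i$ if $b=a_i$ with $i\le N$, and $\lambda(b):=0$ otherwise. Set
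\[
 \tau_j:=\inf\{n\ge0:\lambda(X_n)>j\}.
\]
We shall show that $\tau_j$ is almost surely finite for $j\notin\mathcal E$,
and that
\begin{equation}\label{eq:one-charge}
 \E K(X_{\tau_j},a_j)\ge K_R(y,a_j)\qquad(j\notin\mathcal E).
\end{equation}
Fix such a $j$, and write $a=a_j$, $\tau=\tau_j$, $r=r(a)$ and
$\mathcal C:=B(a,2Mr)$. Since $j\notin\mathcal E$, the mark $\mk(a)$ has label
greater than $j$. It lies in $\mathcal C$.

\smallskip
\emph{Step 2: Visits to $\mathcal C$.}
From each state $b$ we single out one move, which has probability at least
$c_0$ by Lemma~\ref{lem:walk}(ii). If $|b-a|\le r(b)/2$, move to $\mk(a)$.
Otherwise, take $z$ on a shortest geodesic from $b$ to $a$ with
$|z-b|=r(b)/2$, and move to $\mk(z)$. By \eqref{eq:cell-size}, the second kind
of move reduces the geodesic distance to $a$ by at least
\[
 \frac{r(b)}2-\frac\pi2\cdot9\kappa r(b)\ge\frac{r(b)}4.
\]
Since $r(b)\ge\eta R$, the state $\mk(a)$ is accessible from every state.
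Therefore $\E\tau<\infty$.

For $b\in\mathcal C$ we have $r(b)\ge r-2M\eta r\ge r/2$, and the geodesic
distance from $b$ to $a$ is at most $\pi Mr$. Starting in $\mathcal C$, the
chosen moves thus stay in $\mathcal C$ and reach $\mk(a)$ within $k$ steps. If
the chain follows them, it is stopped in $\mathcal C$ no later than that. By
the Markov property,
\[
 c_0^k\,\PP(n<\tau,\ X_n\in\mathcal C)
 \le\PP(n<\tau\le n+k,\ X_\tau\in\mathcal C).
\]
Summing over $n\ge0$ gives
\begin{equation}\label{eq:visits}
 \E\,\#\{n<\tau:X_n\in\mathcal C\}\le kc_0^{-k}\,\PP(X_\tau\in\mathcal C).
\end{equation}

\smallskip
\emph{Step 3: A minorant with a weaker singularity.}
Define
\[
 g(b):=\max(r,|b-a|)^{-p},\qquad
 f:=w(a)^{-s}+\frac sp\,w(a)^{p-s}\bigl(g-w(a)^{-p}\bigr).
\]
The convex function $t\mapsto t^{s/p}$ lies above its tangent at $w(a)^{-p}$,
so $f\le g^{s/p}\le K(\cdot,a)$. Since $\max(r,|y-a|)\le w(a)$, we have
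$f(y)\ge w(a)^{-s}=K_R(y,a)$. Since $0\le g\le r^{-p}$ and $r=\eta w(a)$,
\begin{equation}\label{eq:minorant}
 \max f\le\theta r^{-s},\qquad \max f-\min f\le\theta r^{-s}.
\end{equation}

If $b\notin\mathcal C$, then $r(b)\le r+\eta|b-a|\le|b-a|/M$. The next state
$b'$ satisfies $|b'-a|\ge|b-a|/2>r$, so the truncation in $g$ is inactive at
$b$ and $b'$. Lemma~\ref{lem:walk}(iii) gives $\E f(b')\ge f(b)$. If
$b\in\mathcal C$, then $\E f(b')\ge f(b)-\theta r^{-s}$ by
\eqref{eq:minorant}. Optional stopping and \eqref{eq:visits} now give
\[
 \E f(X_\tau)\ge f(y)-\theta kc_0^{-k}r^{-s}\,\PP(X_\tau\in\mathcal C).
\]
On the other hand, $K(\cdot,a)-f$ is nonnegative everywhere, and on
$\mathcal C$ it is at least $((2M)^{-s}-\theta)r^{-s}$. By \eqref{eq:eta}, this
gain covers the preceding loss. Hence $\E K(X_\tau,a)\ge f(y)$, which proves
\eqref{eq:one-charge}.

\smallskip
\emph{Step 4: Records.}
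Let $I$ be the random set of positive values taken by
$\max_{l\le n}\lambda(X_l)$, $n\ge0$. The first label that exceeds $j$ is a
record value, and all earlier record values are at most $j$. Thus, almost
surely, every $j\notin\mathcal E$ satisfies $j<\max I$ and
$X_{\tau_j}=a_{I(j)}$. Since the kernel is positive, \eqref{eq:one-charge} and
\eqref{eq:exceptional} give
\[
 \E\,\Sigma(I)\ge\sum_{j\notin\mathcal E}\E K(X_{\tau_j},a_j)
 \ge\sum_{j=1}^NK_R(y,a_j)-C_1R^{-s}.
\]
Some realization of $I$ satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Apply Lemma~\ref{lem:block} to the set $I$ of Proposition~\ref{prop:cuts}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:max} also holds for infinite compact sets $A\subset\R^d$, with
$y\in\R^d$ and any $R>0$. Map $y,a_1,\dots,a_N$ to the sphere by
$x\mapsto(tx,\sqrt{1-t^2|x|^2})$, and apply Proposition~\ref{prop:cuts} with
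radius $tR$. Multiply by $t^s$ and let $t\downarrow0$. There are only finitely
many sets $I$, so the proposition passes to the limit. Lemma~\ref{lem:block} is
unchanged.
\end{remark}

\section{Covering and separation}\label{sec:covering}

We treat the ranges $s<d$, $s=d$ and $s>d$ in turn. From now on,
$\ell:=N^{-1/d}$.

\subsection{Integrable kernels}

Let $d-2<s<d$ and $\alpha:=d-s\in(0,2)$. For $0<t\le2$, define
\begin{align*}
 G_t(x,a)&:=|x-a|^{-s}-(t^2+|x-a|^2)^{-s/2}
   \asymp|x-a|^{-s}\min\bigl(1,t^2|x-a|^{-2}\bigr),\\
 J_t(x,z)&:=\frac{(t\sqrt{4+t^2})^{\alpha}}{W_s\,(t^2+|x-z|^2)^{(d+\alpha)/2}}
   \asymp\frac{t^\alpha}{(t+|x-z|)^{d+\alpha}}.
\end{align*}
Write $J_tf(x):=\int J_t(x,z)f(z)\dd\sigma(z)$. By symmetry,
$\varepsilon_t:=1-J_t1$ is a constant.

\begin{lemma}\label{lem:mobius}
We have $G_t(\cdot,a)=K(\cdot,a)-J_tK(\cdot,a)$ and
$\int G_t(x,a)\dd\sigma(x)=W_s\varepsilon_t\asymp t^\alpha$.
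\end{lemma}

\begin{proof}
Fix $x$, and choose $\varrho\in(0,1)$ with $(1-\varrho)^2=\varrho t^2$. A
M\"obius self-map $\varphi$ of the unit ball that sends $\varrho x$ to $0$ has,
on $\Sd$, the conformal factor
\[
 \omega(z)=\frac{1-\varrho^2}{|z-\varrho x|^2}
 =\frac{t\sqrt{4+t^2}}{t^2+|x-z|^2}.
\]
Its Jacobian on $\Sd$ is $\omega^d$, and
$|\varphi(z)-\varphi(a)|^2=\omega(z)\omega(a)|z-a|^2$. Changing variables in
the integral defining $W_s$ gives
\[
 W_s\,\omega(a)^{s/2}=\int|z-a|^{-s}\omega(z)^{d-s/2}\dd\sigma(z).
\]
This says that $J_tK(\cdot,a)(x)=(t^2+|x-a|^2)^{-s/2}$, which is the first
identity. Integration in $x$ gives the second. The order $t^\alpha$ follows
from the size of $G_t$, because $s<d<s+2$.
\end{proof}

Summing over the points, we obtain
\begin{equation}\label{eq:V}
 V_t:=\sum_{j=1}^NG_t(\cdot,a_j)=U_N-J_tU_N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quasi} for $s<d$]
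\emph{Covering.}
Let $y\in A$ have distance $\rho>0$ from $\{a_1,\dots,a_N\}$. Put
$t:=\theta\rho$, where $\theta\in(0,1)$ will be a small constant, and
$\Lambda':=\Lambda_N+C_1t^{-s}$. For $t\le u\le2$, set
\[
 H_u:=\Lambda'-J_uU_N^t(y)
 =\varepsilon_u\Lambda'+J_u(\Lambda'-U_N^t)(y).
\]
By Theorem~\ref{thm:max}, $\Lambda'-U_N^t\ge0$ on the whole sphere. Since
$\varepsilon_u\lesssim(u/t)^\alpha\varepsilon_t$ and
$J_u(y,z)\lesssim(u/t)^\alpha J_t(y,z)$, it follows that
$H_u\lesssim(u/t)^\alpha H_t$. We also have $U_N(y)=U_N^t(y)\le\Lambda'$ and
$U_N\ge U_N^t$, so $V_u(y)\le H_u$. Therefore
\[
 \#\{j\le N:|y-a_j|\le u\}\lesssim u^sV_u(y)\lesssim u^d\,t^{-\alpha}H_t
 \qquad(t\le u\le2).
\]
No point is closer to $y$ than $\rho$. Summing over dyadic shells, we get
\begin{equation}\label{eq:tails}
 \sum_{j=1}^N|y-a_j|^{-d-\beta}\lesssim\rho^{-\beta}t^{-\alpha}H_t
 \qquad(\beta=\alpha\text{ or }\beta=2-\alpha).
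\end{equation}

Now write
\[
 H_t=\bigl(\Lambda'-U_N(y)\bigr)+V_t(y)+J_t(U_N-U_N^t)(y).
\]
The first term is at most $C_1t^{-s}$, because $y\in A$. By \eqref{eq:tails},
\[
 V_t(y)\lesssim t^2\sum_j|y-a_j|^{-s-2}\lesssim\theta^{2-\alpha}H_t.
\]
The function $(K-K_t)(\cdot,a_j)$ is supported in $B(a_j,t)$ and has integral
$O(t^\alpha)$. On this ball $J_t(y,\cdot)\asymp J_t(y,a_j)$. Hence the third
term is at most
\[
 Ct^{2\alpha}\sum_j|y-a_j|^{-d-\alpha}\lesssim\theta^\alpha H_t.
\]
Fix $\theta$ so that the last two terms add up to at most $H_t/2$. Since
$\Lambda_N\ge2^{-s}N$, we obtain
\[
 t^\alpha N\lesssim\varepsilon_t\Lambda'\le H_t\le2C_1t^{-s}.
\]
Thus $\rho^dN\lesssim1$.

\smallskip
\emph{Separation.}
If $A=\Sd$, then $U_N\ge\Lambda_N$ everywhere and $\Lambda_N\le W_sN$. By
\eqref{eq:V},
\begin{equation}\label{eq:lower}
 U_N-\Lambda_N\ge V_t-\varepsilon_t\Lambda_N\ge V_t-Ct^\alpha N
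 \qquad(0<t\le2).
\end{equation}
Evaluate this at $a_{N+1}$ with $t=\min_{j\le N}|a_{N+1}-a_j|$. The left side
vanishes and $V_t(a_{N+1})\gtrsim t^{-s}$, so $t\gtrsim N^{-1/d}$. This holds
for every $N$, and \eqref{eq:separation} follows.
\end{proof}

\subsection{The critical exponent}

Let $s=d$. Under $\sigma$, the distance $u=|z-x|$ from a fixed point has
density $\gamma_du^{d-1}(1-u^2/4)^{(d-2)/2}$ on $[0,2]$. In particular,
\begin{equation}\label{eq:critical-mean}
 \int K_\delta(z,a)\dd\sigma(z)=\gamma_d\log(1/\delta)+O(1)\asymp\log(4/\delta)
 \qquad(0<\delta\le2).
\end{equation}
The kernel $F_\delta(z,a):=\delta\max(\delta,|z-a|)^{-d-1}$ has integral
$O(1)$.

We replace $J_t$ by a measure with a logarithmic tail. Fix $x\in\Sd$,
$0<t\le2$ and $L\ge1$. For $u\ge t$, put
\[
 T(u):=\frac{L}{L+\log(u/t)},\qquad
 q(u):=-uT'(u)=\frac{L}{(L+\log(u/t))^2}.
\]
Let $\mu_0$ have density $\gamma_d^{-1}q(|z-x|)|z-x|^{-d}\one_{\{|z-x|\ge t\}}$
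with respect to $\sigma$, and set
\[
 m:=1-\mu_0(\Sd),\qquad \mu:=\mu_0+m\sigma.
\]

\begin{lemma}\label{lem:critical}
We have $T(2)\le m\lesssim T(2)$, so $\mu$ is a probability measure. There is
$C_2=C_2(d)$ such that, whenever $0<\delta\le t\le D:=|a-x|$,
\begin{align}
 D^d\int K_\delta(z,a)\dd\mu_0(z)&\le1+q(D)\bigl(\log(t/\delta)-L+C_2\bigr),
 \label{eq:crit-upper}\\
 D^d\int F_\delta(z,a)\dd\mu_0(z)&\le C_2q(D).\label{eq:crit-error}
\end{align}
If moreover $D\ge2t$, then
\begin{equation}\label{eq:crit-lower}
 D^d\int K_\delta(z,a)\dd\mu_0(z)\ge1+q(D)\bigl(\log(t/\delta)-L-C_2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $L\ge1$, we have $q\le T$, $|uq'(u)|\le2q(u)$, and
$q(u)\le(1+\log(D/u))^2q(D)$ for $t\le u\le D$. The last bound gives
\begin{equation}\label{eq:slow}
 \int_t^D\frac uD\,q(u)\,\frac{\dd u}u\lesssim q(D).
\end{equation}
The factor $(1-u^2/4)^{(d-2)/2}$ lies between $1-Cu^2$ and $1$. Hence
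\[
 1-T(D)-Cq(D)\le\mu_0(B(x,D))\le1-T(D).
\]
Taking $D=2$ proves the bounds for $m$. For the other claims, write $u=|z-x|$
and split the sphere into three regions.

On $\{u\le D/2\}$ we have $D^dK_\delta(z,a)=1+O(u/D)$. The $\mu_0$-mass of this
region is $1-T(D)+O(q(D))$. By \eqref{eq:slow}, it contributes
$1-T(D)+O(q(D))$ to $D^d\int K_\delta\dd\mu_0$.

On $\{|z-a|<D/2\}$ the density of $\mu_0$ equals
\[
 \gamma_d^{-1}q(D)D^{-d}\bigl(1+O(|z-a|/D)\bigr)
\]
where $u\ge t$, and vanishes elsewhere. The $\sigma$-integral of $K_\delta$
over this region is $\gamma_d\log(D/\delta)+O(1)$, and that of
$|z-a|K_\delta$ is $O(D)$. So the region contributes at most
$q(D)(\log(D/\delta)+C)$. If $D\ge2t$, then $u\ge t$ throughout the region, and
it contributes at least $q(D)(\log(D/\delta)-C)$.

On the remaining set, $u>D/2$ and $|z-a|\ge u/3$, so the contribution is
$O(q(D))$. Since $T(D)=q(D)(L+\log(D/t))$, adding the three contributions
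proves \eqref{eq:crit-upper} and \eqref{eq:crit-lower}.

For \eqref{eq:crit-error}, use $D^dF_\delta\lesssim\delta/D\le u/D$ and
\eqref{eq:slow} on the part of the first region that carries $\mu_0$. Use
$\int F_\delta\dd\sigma\lesssim1$ on the second region and
$F_\delta\le K_\delta$ on the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi} for $s=d$]
\emph{Covering.}
Let $y\in A$ have distance $2t>0$ from $\{a_1,\dots,a_N\}$, and put
$L:=\log(t/\ell)-C_2$. We must bound $L$ from above, so assume $L\ge1$. Apply
Lemma~\ref{lem:critical} with $x=y$ and $\delta=\ell$. Then
$m\ge T(2)\ge L/\log(4/\ell)$. By \eqref{eq:crit-lower} and
\eqref{eq:critical-mean},
\[
 \int K_\ell(z,a_j)\dd\mu(z)\ge|y-a_j|^{-d}+cL\qquad(j\le N).
\]
Sum over $j$ and use Theorem~\ref{thm:max}:
\[
 \Lambda_N+C_1N\ge\int U_N^\ell\dd\mu\ge U_N(y)+cLN\ge\Lambda_N+cLN.
\]
Thus $L\lesssim1$, and so $t\lesssim\ell$.

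\smallskip
\emph{Separation.}
Let $A=\Sd$, $\delta:=\delta_N$ and $n\le N$. Every $z\in\Sd$ lies within
$\delta/2$ of a point $z'$ whose distance from $a_1,\dots,a_n$ is at least
$\delta/4$. Indeed, if $|z-a_k|<\delta/4$ for some $k\le n$, take any $z'$ with
$|z'-a_k|=\delta/4$; otherwise take $z'=z$. From $\Lambda_n\le U_n(z')$ we get
\begin{equation}\label{eq:move}
 \Lambda_n\le\sum_{k=1}^n(K_\delta+CF_\delta)(z,a_k)\qquad(z\in\Sd).
\end{equation}

Choose $j\le n<N$ with $|a_{n+1}-a_j|=\delta$. Put $x:=a_{n+1}$ and
$D_k:=|x-a_k|\ge\delta$ for $k\le n$. Take $\mu$ as in
Lemma~\ref{lem:critical}, with $t=\delta$ and $L\ge1$ to be chosen. Then
$m\log(4/\delta)\lesssim L$. Integrating \eqref{eq:move} against $\mu$ gives
\[
 \sum_{k=1}^nD_k^{-d}=\Lambda_n
 \le\sum_{k=1}^nD_k^{-d}\bigl(1-(L-C_3)q(D_k)\bigr)+CLn,
\]
where $C_3\ge1$ depends only on $d$. Choose $L=2C_3$, cancel
$\sum_kD_k^{-d}$, and keep only the term $k=j$. Since $q(\delta)=1/L$, we
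obtain $\delta^{-d}\lesssim n\le N$.
\end{proof}

\subsection{Short-range kernels}

\begin{proof}[Proof of Theorem~\ref{thm:quasi} for $s>d$]
We follow the arguments of \cite{HSW,KS}. For $j<i\le N$ we have
$|a_i-a_j|^{-s}\le\Lambda_{i-1}\le\Lambda_N$. The points are therefore
separated by $\delta:=\Lambda_N^{-1/s}\le2$, and comparison of areas gives
$\delta\lesssim\ell$. If $y\in A$ has distance $\rho\ge\delta$ from the points,
then
\[
 \delta^{-s}\le U_N(y)\lesssim\delta^{-d}\rho^{d-s},
\]
so $\rho\lesssim\delta\lesssim\ell$. If $A=\Sd$, average $U_N$ over the
complement of $\bigcup_{j\le N}B(a_j,c\ell)$, which has measure at least $1/2$
for small $c$. This gives $\Lambda_N\lesssim N\ell^{d-s}=\ell^{-s}$, and hence
$\delta_N\ge\delta\gtrsim\ell$.
\end{proof}

\section{Polarization and discrepancy}\label{sec:distribution}

Here $A=\Sd$. For a cap $E\ne\Sd$, set $h(x):=\ell+\dist(x,\partial E)$. This
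function is constant up to a bounded factor on each ball of radius $\ell$.
Uniformly in $E$,
\begin{equation}\label{eq:collar}
 \sigma\{x:\dist(x,\partial E)\le r\}\lesssim r\qquad(r>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:distribution}]
\emph{Step 1: Polarization for $s<d$.}
Integrating \eqref{eq:max} in $y$ with $R=\ell$ gives
$N(W_s-C\ell^\alpha)\le\Lambda_N+C_1\ell^{-s}$. Since $N\ell^\alpha=\ell^{-s}$,
this means $W_sN-\Lambda_N\lesssim\ell^{-s}$.

For the reverse bound, take $t=c\ell$ with $c$ small. The balls $B(a_j,t)$ are
disjoint by \eqref{eq:separation}. On each of them, \eqref{eq:lower} gives
$U_N-\Lambda_N\gtrsim t^{-s}$. Hence
\[
 W_sN-\Lambda_N=\int(U_N-\Lambda_N)\dd\sigma\gtrsim Nt^{d-s}\asymp\ell^{-s}.
\]

\smallskip
\emph{Step 2: Discrepancy for $s<d$.}
Put $v:=U_N-W_sN$. By Step~1 and Theorem~\ref{thm:max},
\[
 |v(x)|\lesssim\ell^{-s}+\sum_{j\le N:\,|x-a_j|<\ell}|x-a_j|^{-s}.
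\]
By separation, the mean of $|v|$ over every ball of radius $\ell$ is
$O(\ell^{-s})$.

From \eqref{eq:V} we have $V_t-NW_s\varepsilon_t=v-J_tv$. The kernels
$G_t/(W_s\varepsilon_t)$ are positive and have integral one. Their mass outside
any fixed ball around the pole tends to zero with $t$, because $\alpha<2$.
Since $J_t$ is symmetric, every $\phi\in C^2(\Sd)$ satisfies
\begin{equation}\label{eq:inversion}
 \sum_{j=1}^N\phi(a_j)-N\int\phi\dd\sigma
 =\lim_{t\downarrow0}\frac1{W_s\varepsilon_t}\int v\,(\phi-J_t\phi)\dd\sigma.
\end{equation}

By mollification, choose $0\le\phi_-\le\one_E\le\phi_+\le1$ with
$\|\phi_\pm\|_{C^2}\lesssim\ell^{-2}$ and $\phi_\pm=\one_E$ wherever
$\dist(\cdot,\partial E)\ge\ell$. Let $\phi$ be either function. Its mean over
$\{z:|z-x|=r\}$ differs from $\phi(x)$ by $O(\min(1,r^2/h(x)^2))$. For
$h(x)\le3\ell$ this follows from Taylor's formula, since the linear term has
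mean zero. For $h(x)>3\ell$ it holds because $\phi$ is constant on
$B(x,h(x)/3)$. Therefore
\[
 |\phi-J_t\phi|(x)\lesssim\varepsilon_t
 +t^\alpha\int_0^2\min\Bigl(1,\frac{r^2}{h(x)^2}\Bigr)\frac{\dd r}{r^{1+\alpha}}
 \lesssim t^\alpha h(x)^{-\alpha}.
\]
So the modulus of \eqref{eq:inversion} is at most
$C\int|v|h^{-\alpha}\dd\sigma\lesssim\ell^{-s}\int h^{-\alpha}\dd\sigma$. Since
$\int(\phi_+-\phi_-)\dd\sigma\lesssim\ell$, we conclude that
\[
 \Bigl|\frac{\#\{j\le N:a_j\in E\}}N-\sigma(E)\Bigr|
 \lesssim\ell+\ell^\alpha\int h^{-\alpha}\dd\sigma.
\]
By \eqref{eq:collar}, the right side is $O(\ell)$ if $\alpha>1$,
$O(\ell\log N)$ if $\alpha=1$, and $O(\ell^\alpha)$ if $\alpha<1$.

\smallskip
\emph{Step 3: The case $s=d$.}
Put $\delta:=\delta_N\asymp\ell$. Separation gives
$\sum_{j\le N}F_\delta(z,a_j)\lesssim N$. Hence \eqref{eq:move} and
Theorem~\ref{thm:max} give
\begin{equation}\label{eq:flat}
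 U_N^\delta(z)=\Lambda_N+O(N)\qquad(z\in\Sd).
\end{equation}
Let $S$ denote the integral in \eqref{eq:critical-mean}, so that
$S=\frac{\gamma_d}d\log N+O(1)\asymp\log N$. Integrating \eqref{eq:flat} over
the sphere gives $\Lambda_N=NS+O(N)$, which proves (i).

Whichever of $E$ and its complement does not contain $a_j$ lies at distance at
least $\dist(a_j,\partial E)$ from $a_j$. Thus
\[
 \Bigl|\int_EK_\delta(z,a_j)\dd\sigma(z)-S\,\one_E(a_j)\Bigr|
 \lesssim\log\frac4{h(a_j)}.
\]
By separation and \eqref{eq:collar}, the sum of these errors is at most
$CN\int\log(4/h)\dd\sigma\lesssim N$. Integrating \eqref{eq:flat} over $E$ now
gives
\[
 S\cdot\#\{j\le N:a_j\in E\}=NS\sigma(E)+O(N).
\]
Divide by $NS$ to obtain (ii).
\end{proof}

\section{Sharpness of the range of exponents}\label{sec:sharp}

The strict inequality $s>d-2$ allowed us to choose the intermediate exponent
$p$ in Proposition~\ref{prop:cuts}. Small spheres of codimension one show that
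it is needed.

\begin{proposition}\label{prop:sharp}
Let $d\ge3$.
\begin{enumerate}
\item If $0<s\le d-2$, no constant $C_1(d,s)$ makes \eqref{eq:max} valid for
all infinite compact sets $A\subset\Sd$.
\item If $0<s<d-2$, there is a greedy sequence on an infinite compact set
$A\subset\Sd$ whose covering radius does not tend to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $y\in\Sd$ and $0<r<1$. The set $A_r:=\{z\in\Sd:|z-y|=r\}$ is a
$(d-1)$-sphere of radius $r':=r\sqrt{1-r^2/4}$. Let $W_s'$ be the constant
$W_s$ for $\mathbb S^{d-1}$. Newton's theorem gives $W'_{d-2}=1$, and the
strict Jensen inequality then gives $W'_s<1$ for $0<s<d-2$.

For (i), take a greedy sequence on $\mathbb S^{d-1}$, with polarizations
$\Lambda_N'$, and rescale it to $A_r$. Inequality \eqref{eq:max} at $y$ with
$R=r$ reads $N\le(r/r')^s\Lambda_N'+C_1$. Letting $r\downarrow0$ gives
$N-\Lambda_N'\le C_1$ for all $N$. If $s<d-2$, this contradicts
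$\Lambda'_N\le W'_sN$. If $s=d-2$, it contradicts the bound
$N-\Lambda_N'\gtrsim N^{s/(d-1)}$, which is Theorem~\ref{thm:distribution}(i)
in dimension $d-1$.

For (ii), choose $r$ so small that $W_s'(r')^{-s}<r^{-s}$. Let
$A:=A_r\cup\{y\}$ and $a_1\in A_r$. If $a_1,\dots,a_N\in A_r$, then
\[
 \min_{A_r}U_N\le NW_s'(r')^{-s}<Nr^{-s}=U_N(y),
\]
so $a_{N+1}\in A_r$. By induction, $\rho_N\ge r$ for every $N$.
\end{proof}

\end{document}
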